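\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\dom}{{\rm dom}\,}
\newcommand{\im}{{\rm im}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\cal D}}
\newcommand{\res}[1]{$\langle${\rm #1}$\rangle$}
\newcommand{\head}[1]{\par\vspace{5mm}\noindent\underline{\it #1}\par\nopagebreak\vspace{2mm}}

\title{Exact Nahm Construction on the Open String Worldsheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hashimoto and Terashima obtained the Nahm construction of monopoles from tachyon condensation by treating the endpoint of the string as an adiabatic parameter. We prove that the construction remains exact when the endpoint is quantized with all its oscillators. The open superstring with the Nahm operator as its boundary tachyon is constructed without a cutoff, at any $\alpha'$ and any finite tachyon coupling. If its other end lies on a test D-string, the Berry connection of its ground states is Nahm's monopole. If that end lies on a test D3-brane, the Berry connection is the Nahm data. Neither receives a correction. We also derive the D3-brane boundary interaction, with an error bound, when the oscillators are integrated out before the condensation limit is taken. Nahm poles and jumping data are included.
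\end{abstract}

\section{Introduction and Summary of the Results}

Many constructions of solitons in gauge theory become statements about open strings once the soliton is viewed as a bound state of D-branes. One can then ask whether such a construction belongs only to the low energy limit, or whether the string itself obeys it. In this article we answer this question for the Nahm construction of BPS monopoles \cite{Nahm,CG}.

The construction starts from hermitian matrices $T_i(\xi)$, $i=1,2,3$, which solve Nahm's equation. We orient the $\xi$ axis so that it reads
\begin{equation}
\p_\xi T_i+i\epsilon_{ijk}T_jT_k=0 .
\label{nahm}
\end{equation}
With them one forms the operator
\begin{equation}
\Delta(x)=i\p_\xi+x^4+i\sigma_i\,\bigl(x^i-T_i(\xi)\bigr).
\label{Delta}
\end{equation}
If $|\rho,x\rangle$, $\rho=1,\dots,N$, are the orthonormal zeromodes of $\Delta^\dagger$ at $x^4=0$, the monopole is
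\begin{equation}
\Phi_{\rho\rho'}=\langle\rho,x|\hat\xi|\rho',x\rangle,\qquad
(A_i)_{\rho\rho'}=\langle\rho,x|\p_i|\rho',x\rangle .
\label{monopole}
\end{equation}

In string theory the $T_i$ are the scalars of D-strings ending on D3-branes, and (\ref{Delta}) is visible in the low energy theory of a probe \cite{Diaconescu}, as it is for instantons \cite{probe}. Hashimoto and Terashima \cite{HT1} identified $u\Delta^\dagger$ with the tachyon on infinitely many D3-branes and anti-D3-branes. For $u\to\infty$ only the zeromodes survive, and $A_i$ appears as their Berry connection. They concluded that the boundary state of the D-strings equals that of the D3-branes. The method was extended to instantons and other bound states \cite{HT2,later}; see also the earlier work \cite{Akhmedov}.

The derivation of \cite{HT1,HT2} takes $u\to\infty$ on a fixed smooth trajectory of the endpoint, inside the path integral. The quantum endpoint is not smooth. Its variance diverges logarithmically, and at every $u$ infinitely many of its modes are too fast to be adiabatic. The adiabatic argument does not tell us whether these modes correct (\ref{monopole}), or even whether the integral over them exists. Other approaches leave this open too. In quantum mechanics with four supercharges the Berry connection is known to obey BPS equations \cite{ST,Gaiotto}, and Wong \cite{Wong} realized the Nahm construction in such a model, without string oscillators. The BPS equations alone do not say which solution appears. In open superstring field theory, where the oscillators are kept, the analogous blow-up of a D-instanton has been analyzed to third order in its size \cite{SFT}.

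We keep all the oscillators and make no expansion. Consider an open superstring of worldsheet length $L$ in the Ramond sector. One end lies on the brane-antibrane system with the tachyon $u\Delta^\dagger$, and the other on a flat test brane. As in \cite{HT1}, the six spectator directions are omitted. For the Nahm data specified in section \ref{sec2} and for {\it all} $u,\alpha',L>0$, we prove the following.
\begin{itemize}
\item[\res{i}] Let $H_\Lambda$ be the Hamiltonian in which the oscillators up to mode number $\Lambda$ couple to the tachyon. As $\Lambda\to\infty$, $H_\Lambda$ converges in the norm resolvent sense to a supersymmetric Hamiltonian $H$. No counterterm is needed.

\item[\res{ii}] Let the test brane be a D-string along $\xi$, placed at $x^i$. Then $H$ has exactly $N$ ground states, of zero energy, and the rest of its spectrum is bounded below by
\begin{equation}
\gamma^2=\frac{\min(u^2m^2,\ \pi/2L)}{(1+s)^8},\qquad s=u\sqrt{4\pi\alpha'L},
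\label{gap}
\end{equation}
where $\pi/m$ is the total length of the $\xi$ interval. In a suitable smooth orthonormal basis of ground states,
\begin{equation}
\langle\Psi_\rho|\hat\xi|\Psi_{\rho'}\rangle=\Phi_{\rho\rho'},\qquad
\langle\Psi_\rho|\p_i|\Psi_{\rho'}\rangle=(A_i)_{\rho\rho'},
\label{exact1}
\end{equation}
with the fields (\ref{monopole}) on the right.

\item[\res{iii}] Let the test brane be a D3-brane, placed at a value of $\xi$ inside an interval where the $T_i$ are $k\times k$. Then $H$ has exactly $k$ ground states, of zero energy and separated by a gap. In a suitable smooth orthonormal basis, with $\hat x^i$ the center of mass of the string,
\begin{equation}
\langle\Psi_a|\hat x^i|\Psi_b\rangle=T_i(\xi)_{ab},\qquad
\langle\Psi_a|\p_\xi|\Psi_b\rangle=0 .
\label{exact2}
\end{equation}

\item[\res{iv}] Average the boundary interaction of \cite{HT1} over all fluctuations about a smooth background, on a cylinder of length $L$. The result differs from the boundary interaction of $N$ D3-branes with the fields (\ref{monopole}) by at most the bound (\ref{bound}) below, once the circumference is large enough. At unit circumference the difference tends to zero as $u\to\infty$, for example with $L=u^{-2}$ or $L=u^{-2}\log u$.
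\end{itemize}
By \res{ii} and \res{iii}, {\it one and the same boundary theory is exactly the monopole for one test brane and exactly the Nahm data for the other}. This holds before any condensation limit is taken.

Let us outline the reason. Nahm's equation gives a family of nilpotent supercharges $Q_\lambda$, labelled by a unit spinor $\lambda$, which share one Hamiltonian. The tachyon is linear in the endpoint, and the part of the fluctuation which enters $Q_\lambda$ is the supersymmetry variation of a fermion. It follows that
\begin{equation}
Q_\lambda=e^{-S}\,Q_{\lambda,0}\,e^{S},
\label{conj0}
\end{equation}
where in $Q_{\lambda,0}$ the oscillators are decoupled from the tachyon. {\it The operator $S$ is bounded even without a cutoff, and it does not depend on $\lambda$.} The first property defines the theory and controls its spectrum. The second implies that the holomorphic structure of the bundle of ground states is unchanged in every complex structure at once, and this fixes the connection.

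Several ingredients are known. Complexes of branes as supersymmetric boundary interactions are treated in \cite{Hori}, and four boundary supercharges were studied for gauge fields in \cite{SW} and for tachyons in \cite{Takayanagi}. That conjugating a supercharge preserves the number of ground states is due to Witten \cite{Wconj}; Berry curvature along such deformations is studied in \cite{Chen}. Recovering a connection from its holomorphic structures is Ward's idea \cite{Ward}, and removing a cutoff by a dressing transformation is a classical method \cite{Nelson}. The new step is the bounded, $\lambda$-independent conjugation (\ref{conj0}), with its consequences \res{i}--\res{iv}. Section \ref{sec2} contains the proofs. Section \ref{sec3} discusses their scope; in particular, we do not construct the conformal theory at $u=\infty$ and fixed $L$.

\section{Detailed Derivation via Open Strings}
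\label{sec2}

We use $e_M=(i\sigma_i,1)$, $M=1,\dots,4$. For a unit spinor $\lambda\in\C^2$ and a four-vector $v$ of complex numbers or operators, we write $v_\lambda^\alpha=v^M(e_M\lambda)^\alpha$, $\alpha=1,2$. Completeness of the Pauli matrices gives
\begin{equation}
\sum_M(e_M\lambda)^\alpha(e_M\lambda)^\beta=0,\qquad
\sum_M(e_M\lambda)^\alpha\,\overline{(e_M\lambda)^\beta}=2\delta^{\alpha\beta}.
\label{fierz}
\end{equation}
All tensor products are graded. We call an operator $Q$ nilpotent if $\im Q\subset\ker Q$. For a closed, densely defined nilpotent $Q$ we use two standard facts \cite{BL}: $Q+Q^\dagger$ is self-adjoint on $\dom Q\cap\dom Q^\dagger$, and the Hilbert space is the orthogonal sum of $\ker(Q+Q^\dagger)$, $\overline{\im Q}$ and $\overline{\im Q^\dagger}$.

\head{Nahm data $\rightarrow$ tachyon}

Fix $\xi_1<\dots<\xi_n$, and a smooth $k_j\times k_j$ solution of (\ref{nahm}) on each interval $(\xi_j,\xi_{j+1})$. Put $k_0=k_n=0$. At $\xi_j$ we call the first $l_j=\min(k_{j-1},k_j)$ components continuing. We assume that the first $l_j$ columns of $T_i$ are bounded near $\xi_j$, and that the upper left $l_j\times l_j$ block has one-sided limits, with the jump
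\begin{equation}
[T_i]_j\equiv T_i(\xi_j+0)-T_i(\xi_j-0)=-\tfrac12\,{\rm tr}_{\C^2}\bigl(\sigma_iJ_j^\dagger J_j\bigr).
\label{jump}
\end{equation}
Here $J_j:\C^{l_j}\otimes\C^2\to W_j$ is a linear map to a finite dimensional space, which may be zero. Nothing is assumed about the remaining block, so it may have poles. The data which describe $SU(N)$ monopoles \cite{HM} are of this type.

Let $V=\bigoplus_jL^2((\xi_j,\xi_{j+1}),\C^{k_j})$, $W=\bigoplus_jW_j$ and $K=(V\otimes\C^2)\oplus W$. Take $v\in V$ smooth up to the ends of each interval, with its continuing components continuous at $\xi_j$ and its other components vanishing near $\xi_j$. For a spinor $\phi$ of such functions, $\Delta\phi\in K$ has the components (\ref{Delta}) and $J_j\phi(\xi_j)$. An integration by parts gives
\begin{align}
\|\Delta\phi\|^2={}&\|(i\p_\xi+x^4)\phi\|^2+\sum_i\|(x^i-T_i)\phi\|^2
+\int d\xi\,\phi^\dagger\sigma_i(\p_\xi T_i+i\epsilon_{ijk}T_jT_k)\phi\nonumber\\
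&+\sum_j\phi(\xi_j)^\dagger\bigl(\sigma_i[T_i]_j+J_j^\dagger J_j\bigr)\phi(\xi_j).
\end{align}
The integral vanishes by (\ref{nahm}). By (\ref{jump}) the last matrix equals $\frac12{\rm tr}_{\C^2}J_j^\dagger J_j\geq0$. Therefore
\begin{equation}
\langle\Delta(v\otimes\lambda),\Delta(v'\otimes\lambda')\rangle=\langle\lambda,\lambda'\rangle\,h_x(v,v'),\qquad
h_x(v,v)\geq\|(i\p_\xi+x^4)v\|^2,
\label{real}
\end{equation}
for a closable form $h_x$ on $V$. We take the closures of $h_x$ and $\Delta$, whose domains do not depend on $x$.

Padded with zeros, $v$ is a continuous function with $\max_jk_j$ components which vanishes at $\xi_1$ and $\xi_n$. By the min-max principle, the eigenvalues of $h_x$ are at least those of the Dirichlet Laplacian on such functions. In particular $h_x\geq m^2$ with $m=\pi/(\xi_n-\xi_1)$. The kernel of $\Delta^\dagger$ is finite dimensional, since its elements solve an ordinary differential equation. Its dimension $N$ is constant in $x$ because of the gap.

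The Chan-Paton space of the branes and antibranes is ${\cal C}=V\oplus K\oplus V$, with $K$ even and both copies of $V$ odd. Put $\Delta_\lambda v=\Delta(v\otimes\lambda)$ and $\tilde\lambda=(-\bar\lambda^2,\bar\lambda^1)$, and define the closed operator
\begin{equation}
d_\lambda(x)\,(v,z,v')=\bigl(0,\ \Delta_\lambda v,\ \Delta_{\tilde\lambda}^\dagger z\bigr).
\end{equation}
It is nilpotent by (\ref{real}), because $\lambda\perp\tilde\lambda$. If we identify $V\oplus V$ with $V\otimes\C^2$ through the basis $(\lambda,\tilde\lambda)$, then $\D_\lambda=d_\lambda+d_\lambda^\dagger$ is the hermitian tachyon matrix of \cite{HT1}, with off-diagonal entries $\Delta$ and $\Delta^\dagger$. Its domain, and the norm
\begin{equation}
\|\D_\lambda(x)(v,z,v')\|^2=h_x(v,v)+\|\Delta^\dagger z\|^2+h_x(v',v'),
\label{Dnorm}
\end{equation}
are independent of $\lambda$. The nonzero spectrum of $\D^2\equiv\D_\lambda^2$ consists of four copies of that of $h_x$.

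For real $x$ the matrix $x^Me_M$ commutes with $\lambda\mapsto\tilde\lambda$. Let $b_\alpha:V\to K$ be the inclusions of the two spinor components. Then
\begin{gather}
d_\lambda(x)=d_\lambda(0)+x_\lambda^\alpha B_\alpha,\label{linear}\\
B_1(v,z,v')=(0,b_1v,b_2^\dagger z),\qquad B_2(v,z,v')=(0,b_2v,-b_1^\dagger z).\nonumber
\end{gather}
The $B_\alpha$ do not depend on $\lambda$. They vanish on $W$, and on its complement they are two fermionic creation operators whose vacua form the first copy of $V$. Since $d_\lambda(x)$ is nilpotent for every $x$, they preserve $\dom d_\lambda$ and
\begin{equation}
\{d_\lambda,B_\alpha\}=\{B_\alpha,B_\beta\}=0 .
\label{dB}
\end{equation}
We write $\Gamma_M=\p_M\D_\lambda$, a constant bounded operator. Finally, let $\hat\xi$ act on $W_j$ as $\xi_j$. It commutes with $B_\alpha$, and conjugation by $e^{ia\hat\xi}$ shifts $x^4$ by $a$. Thus $[\hat\xi,d_\lambda]=-i\p_4d_\lambda$.

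\head{Tachyon $\rightarrow$ worldsheet supercharges}

The physical coordinate along the D-strings is $2\pi\alpha'\xi$, and $x^4$ is its T-dual. In terms of $x^M$ the brane end of the string is Neumann in all four directions. The mode numbers are $r=\frac12,\frac32,\dots$ for the test D-string and $r=1,2,\dots$ for the test D3-brane. Each mode has frequency $\omega_r=\pi r/L$, four bosonic annihilation operators $a_r^M$, and four fermionic ones which we call $f_{r\alpha}$ and $g_{r\alpha}$. The fluctuation of the endpoint, cut off at $\Lambda$, is
\begin{equation}
\eta^M=\sum_{r\leq\Lambda}c_r\,(a_r^M+a_r^{M\dagger}),\qquad c_r^2=\frac{2\alpha'}{r}.
\end{equation}
The supercharges of the free oscillators are
\begin{equation}
q_\lambda=\sum_r\sqrt{\omega_r/2}\,\Bigl[(a_r)_\lambda^\alpha f_{r\alpha}^\dagger+(a_r^\dagger)_\lambda^\alpha\, g_{r\alpha}\Bigr].
\end{equation}
For any fixed $\lambda$, a unitary change of the fermion basis turns $q_\lambda+q_\lambda^\dagger$ into the usual Ramond supercharge. From (\ref{fierz}) we find $q_\lambda^2=0$, $[q_\lambda,\eta_\lambda^\alpha]=0$ and $\{q_\lambda,q_\lambda^\dagger\}=H_{\rm osc}$, the free oscillator energy.

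A tachyon is included by adding its matrix, evaluated at the endpoint $X$, to the supercharge \cite{BSFT,Hori}. For the two test branes this gives
\begin{align}
\text{D-string:}\quad&Q_{\lambda,\Lambda}=q_\lambda+u\,d_\lambda(X),&&X=x+\eta,\label{Q1}\\
\text{D3-brane:}\quad&Q_{\lambda,\Lambda}=q_\lambda+t\,(\hat p-y)_\lambda^\alpha\,\zeta_\alpha^\dagger+u\,d_\lambda(X),&&X=(\hat x^i,0)+\eta.\label{Q3}
\end{align}
In (\ref{Q1}) the parameters are the position $x^i$ of the D-string and its constant gauge field $x^4$. In (\ref{Q3}) they are the constant gauge field $y^i$ on the D3-brane and its position $y^4$ on the $\xi$ axis. The second string has bosonic zeromodes $\hat x^i,\hat p^i$ and two complex fermionic zeromodes $\zeta_\alpha$. We have put $\hat p^4=\hat\xi$ and $t^2=\pi\alpha'/L$, so that $t^2|\hat p-y|^2$ is the sum of its kinetic and stretching energies. Note that $[\hat p^M,d_\lambda]=-i\p_Md_\lambda$ for all four $M$. The formulas below apply to the D-string if the terms with $t$ are dropped.

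Let ${\cal F}_0$ be the finite linear span of the occupation number states, with Hermite functions for $\hat x^i$. For finite $\Lambda$, the operator $Q_{\lambda,\Lambda}$ maps the algebraic tensor product $\dom d_\lambda\otimes{\cal F}_0$ into itself. Its square vanishes, by the first identity in (\ref{fierz}). We take its closure, which is again nilpotent, and set
\begin{equation}
G_{\lambda,\Lambda}=Q_{\lambda,\Lambda}+Q_{\lambda,\Lambda}^\dagger .
\end{equation}
On $\dom\D_\lambda\otimes{\cal F}_0$ the second identity in (\ref{fierz}) gives
\begin{gather}
\|G_{\lambda,\Lambda}\Psi\|^2=\bigl\langle\Psi,(H_{\rm osc}+t^2|\hat p-y|^2)\Psi\bigr\rangle+u^2\|\D_\lambda(X)\Psi\|^2
+u\bigl\langle\Psi,(\kappa_\alpha B_\alpha^\dagger+{\rm h.c.})\Psi\bigr\rangle,\label{form}\\
\kappa_\alpha=\sum_{r\leq\Lambda}c_r\sqrt{2\omega_r}\,(f_{r\alpha}^\dagger-g_{r\alpha})-2it\zeta_\alpha^\dagger .\nonumber
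\end{gather}
The last operator in (\ref{form}) is $-iu\chi^M\Gamma_M$, where the real boundary fermions $\chi^M$ are defined by $\kappa_\alpha^\dagger=i\chi_\lambda^\alpha$. So this is the Hamiltonian of the boundary interaction $\exp\oint(-u^2\D^2+iu\chi^M\p_M\D)$ used in \cite{HT1}. By (\ref{Dnorm}), the right side of (\ref{form}) is independent of $\lambda$.

To turn this into an operator identity we show that $\dom\D_\lambda\otimes{\cal F}_0$ is a core for $G_{\lambda,\Lambda}$. Grade ${\cal F}_0$ by the integer $2LH_{\rm osc}/\pi$ plus the Hermite level. Each level is finite dimensional. The terms of $G_{\lambda,\Lambda}$ which change the level are linear in finitely many bosonic ladder operators, with bounded coefficients. After grouping a fixed number of consecutive levels, $G_{\lambda,\Lambda}$ is therefore block tridiagonal. Its diagonal blocks are bounded perturbations of $u\D_\lambda(0)$, and its $n$-th off-diagonal block has norm at most $C\sqrt n$, $n\geq1$.

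Suppose that $\Psi=(\Psi_n)$ is an eigenvector of the adjoint of this restricted operator, with eigenvalue $\pm i$. The block equations show that each $\Psi_n$ lies in the domain. Pairing them with $\Psi_1,\dots,\Psi_n$ and taking the imaginary part, we get
\begin{equation}
\sum_{n'\leq n}\|\Psi_{n'}\|^2\leq C\sqrt n\,\|\Psi_n\|\,\|\Psi_{n+1}\| .
\end{equation}
Divide by $\sqrt n$ and sum over $n$. The right side converges, and the left side diverges unless $\Psi=0$. This proves the core property. Hence
\begin{equation}
H_\Lambda=G_{\lambda,\Lambda}^2\quad\text{is independent of }\lambda,
\label{N4}
\end{equation}
which expresses the four supersymmetries.

\head{Removing the cutoff}

Define
\begin{equation}
S_\Lambda=u\,\theta^\alpha B_\alpha,\qquad
\theta^\alpha=\sum_{r\leq\Lambda}c_r\sqrt{2/\omega_r}\,(f_{r\alpha}+g_{r\alpha}^\dagger).
\label{S}
\end{equation}
These operators do not depend on $\lambda$, and yet $\{q_\lambda,\theta^\alpha\}=\eta_\lambda^\alpha$ for every $\lambda$. Let $Q_{\lambda,0}$ be the supercharge at $\Lambda=0$, that is, with $\eta=0$. By (\ref{dB}), $S_\Lambda$ preserves $\dom d_\lambda\otimes{\cal F}_0$ and commutes with every term of $Q_{\lambda,0}$ except $q_\lambda$. Thus
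\begin{equation}
[Q_{\lambda,0},S_\Lambda]=u\,\eta_\lambda^\alpha B_\alpha,\qquad
[\eta_\lambda^\alpha B_\alpha,S_\Lambda]=-u\,\eta_\lambda^\alpha\theta^\beta\{B_\alpha,B_\beta\}=0 .
\end{equation}
Comparing with (\ref{linear}) and taking closures, we obtain
\begin{equation}
Q_{\lambda,\Lambda}=e^{-S_\Lambda}Q_{\lambda,0}\,e^{S_\Lambda}.
\label{conj}
\end{equation}

The variance $\sum_rc_r^2$ of $\eta$ diverges with $\Lambda$, but $\theta^\alpha$ has an extra factor $\omega_r^{-1/2}$. Since $(\theta^\alpha)^2=0$, for each $\alpha$ we have
\begin{equation}
\|\theta^\alpha\|^2=\{\theta^\alpha,\theta^{\alpha\dagger}\}=\frac{8\alpha'L}{\pi}\sum_{r\leq\Lambda}\frac1{r^2}\leq4\pi\alpha'L .
\end{equation}
The same computation for the tail shows that $S_\Lambda$ converges in norm to an operator $S$. The two terms of $S_\Lambda$ commute, square to zero and have norm at most $s$. Hence
\begin{equation}
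\|e^{\pm S_\Lambda}\|\leq(1+s)^2\qquad(\Lambda\leq\infty).
\label{expS}
\end{equation}
We define $Q_\lambda=Q_{\lambda,\infty}$ by (\ref{conj0}). It is closed and nilpotent, so $G_\lambda=Q_\lambda+Q_\lambda^\dagger$ is self-adjoint.

The graph of $Q_{\lambda,\Lambda}$ is the image of a fixed subspace under $e^{-S_\Lambda}\oplus e^{-S_\Lambda}$. The orthogonal projections onto these graphs therefore converge in norm. The diagonal entries of the graph projection of a closed operator $Q$ are $(1+Q^\dagger Q)^{-1}$ and $1-(1+QQ^\dagger)^{-1}$. For nilpotent $Q$, the orthogonal decomposition quoted above gives
\begin{equation}
\bigl(1+(Q+Q^\dagger)^2\bigr)^{-1}=(1+Q^\dagger Q)^{-1}+(1+QQ^\dagger)^{-1}-1 .
\end{equation}
So $(1+H_\Lambda)^{-1}$ converges in norm to $(1+G_\lambda^2)^{-1}$. By (\ref{N4}) the limit $H=G_\lambda^2$ is independent of $\lambda$. This proves \res{i}.

\head{Conjugation and the Berry connection}

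We now isolate the general statement behind \res{ii} and \res{iii}. Call a family of closed, densely defined nilpotent operators {\it admissible} if it has the form
\begin{equation}
Q_\lambda(y)=Q_\lambda(0)+y_\lambda^\alpha C_\alpha,\qquad y\in\R^4,
\label{adm}
\end{equation}
with bounded $C_\alpha$, and if $H(y)=(Q_\lambda+Q_\lambda^\dagger)^2$ is independent of $\lambda$. As in (\ref{dB}), $C_\alpha$ then anticommutes with $Q_\lambda$, and $C_\alpha^\dagger$ with $Q_\lambda^\dagger$. The families (\ref{Q1}) and (\ref{Q3}) are admissible for all $\Lambda\leq\infty$, with $C_\alpha=uB_\alpha$ and $C_\alpha=-t\zeta_\alpha^\dagger$ respectively, since these operators commute with $S$.

\medskip
\noindent{\bf Lemma.} {\it Let $Q_\lambda(y)$ and $Q'_\lambda(y)={\cal M}Q_\lambda(y){\cal M}^{-1}$ be admissible, where ${\cal M}$ is bounded, invertible and independent of $y$ and $\lambda$. Suppose that on an open set of $y$ the kernel of $H$ is finite dimensional and separated by a gap. Then the same is true of $H'$. The min-max values of $H'$ on the complement of its kernel are at least $(\|{\cal M}\|\,\|{\cal M}^{-1}\|)^{-2}$ times those of $H$. If $P,P'$ are the projections onto the kernels, then $\varpi=P'{\cal M}:\ker H\to\ker H'$ is an isomorphism, and}
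\begin{equation}
P'\p_M(\varpi\Psi)=\varpi\,P\p_M\Psi
\label{parallel}
\end{equation}
{\it for every smooth family $\Psi(y)\in\ker H(y)$.}

\medskip
\noindent{\it Proof.} Off its kernel, $H$ is the direct sum of $Q^\dagger Q$ on $(\ker Q)^\perp$ and the unitarily equivalent operator $QQ^\dagger$ on $\overline{\im Q}$. Its min-max values are thus determined by the ratio $\|Q\Psi\|^2/{\rm dist}(\Psi,\ker Q)^2$ on $\dom Q/\ker Q$. Under $\Psi\mapsto{\cal M}\Psi$ the numerator shrinks by at most $\|{\cal M}^{-1}\|^2$ and the denominator grows by at most $\|{\cal M}\|^2$. This gives the spectral bound. In particular both images are closed, both kernels represent the cohomology, and $\varpi$ is the isomorphism which ${\cal M}$ induces on cohomology. The projections are smooth in $y$, because $y$ enters as a bounded perturbation and the gap is locally uniform; in our applications the dimension of the kernel is constant, and we take this as part of the gap hypothesis.

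Fix $\lambda$ and a constant complex vector $v$ with $v_\lambda=0$, and put $\p_v=v^M\p_M$. Then $\p_vQ_\lambda=\p_vQ'_\lambda=0$. Since $Q_\lambda$ is closed, differentiating $Q_\lambda\Psi=0$ gives $\p_v\Psi\in\ker Q_\lambda$. So $(1-P)\p_v\Psi\in\im Q_\lambda$. Now ${\cal M}$ maps this image to $\im Q'_\lambda$, which $P'$ annihilates. Therefore
\begin{equation}
P'{\cal M}\,\p_v\Psi=\varpi\,P\p_v\Psi .
\label{step1}
\end{equation}
The remaining term in $P'\p_v(P'{\cal M}\Psi)$ is found by differentiating $P'G'=0$, where $G'=Q'_\lambda+Q_\lambda'^\dagger$:
\begin{equation}
P'(\p_vP'){\cal M}\Psi=-P'\,(\p_vG')\,G'^{-1}(1-P'){\cal M}\Psi .
\label{step2}
\end{equation}
Read the right side from right to left. The vector $(1-P'){\cal M}\Psi$ lies in $\im Q'_\lambda$, and $G'^{-1}$ maps it to $\im Q_\lambda'^\dagger$. The operator $\p_vG'=\p_vQ_\lambda'^\dagger$ is a combination of the $C_\alpha'^\dagger$, so it preserves $\im Q_\lambda'^\dagger$. Finally $P'$ annihilates this space. Hence (\ref{step2}) vanishes, and (\ref{parallel}) holds in the direction $v$.

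None of $P$, $P'$ and $\varpi$ depends on $\lambda$. The map $v\mapsto v^Me_M$ identifies $\C^4$ with the $2\times2$ matrices, and every such matrix is the sum of one which annihilates $(1,0)$ and one which annihilates $(0,1)$. So (\ref{parallel}) holds in every direction. \hfill$\Box$

\medskip
Both Berry connections are unitary, so $\varpi^\dagger\varpi$ is covariantly constant. Hence $\varpi(\varpi^\dagger\varpi)^{-1/2}$ is a {\it unitary} gauge equivalence between them. If a group of unitary operators commutes with ${\cal M}$ and implements translations of $y$, this equivalence commutes with the group.

\head{Test D-string $\rightarrow$ monopole}

For (\ref{Q1}) the decoupled Hamiltonian is $H_0=H_{\rm osc}+u^2\D(x)^2$. Its gap is at least $\min(u^2m^2,\pi/2L)$, and its ground states are
\begin{equation}
e^{ix^4\hat\xi}|\rho,x\rangle\otimes|{\rm vac}\rangle .
\label{bare}
\end{equation}
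Their Berry connection is $(A_i,A_4)=(A_i,i\Phi)$. Apply the Lemma with ${\cal M}=e^{-S_\Lambda}$, $\Lambda\leq\infty$. With (\ref{expS}) it gives the gap (\ref{gap}). Let $\Psi_\rho(x)$ be the images of (\ref{bare}) under the unitary equivalence. They have the same Berry connection, which is the second equation of (\ref{exact1}). Since $S$ commutes with $\hat\xi$, they depend on $x^4$ only through the factor $e^{ix^4\hat\xi}$. The fourth component of the connection then gives the first equation of (\ref{exact1}). This proves \res{ii}. Since $S$ is even, all these ground states are even.

\head{Test D3-brane $\rightarrow$ Nahm data}

For (\ref{Q3}) the Lemma again removes the oscillators. What remains is $u$ times the admissible family
\begin{equation}
\delta_\lambda=d_\lambda(\hat x)+\tau\,(\hat p-y)_\lambda^\alpha\zeta_\alpha^\dagger,\qquad \tau=t/u .
\end{equation}
Solving it is a form of Nahm reciprocity \cite{CG}. We use a double complex of the kind familiar from \cite{DK}, and Witten's localization \cite{Wmorse}.

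Let $y^4\in(\xi_j,\xi_{j+1})$ and $k=k_j$, and use the momentum representation. On the slab $\R^3\times(\xi_j,\xi_{j+1})$ a state is a function of $p=(p^i,\xi)$, and
\begin{equation}
\delta_\lambda=\Bigl(i\frac{\p}{\p p}-T\Bigr)_\lambda^\alpha B_\alpha+\tau\,(p-y)_\lambda^\alpha\zeta_\alpha^\dagger,\qquad T_4=0 .
\label{local}
\end{equation}
The operator $G_\tau=\delta_\lambda+\delta_\lambda^\dagger$ is elliptic there. Different values of $\tau>0$ are related by conjugation with a constant raised to the power $\zeta_\alpha^\dagger\zeta_\alpha$. By the first part of the proof of the Lemma, it suffices to find the gap and the number of ground states at large $\tau$.

Let $G^0_\tau$ be the same operator on all of $\R^4$ with $T=0$. Its square is
\begin{equation}
-\p_p^2+\tau^2|p-y|^2+\tau\Sigma,\qquad \Sigma=-2i\zeta_\alpha^\dagger B_\alpha^\dagger+{\rm h.c.}
\end{equation}
Each $\alpha$ contributes the eigenvalues $-2,0,0,2$ to $\Sigma$. So the kernel consists of the states
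\begin{equation}
e^{-\tau|p-y|^2/2}\,(B_1+i\zeta_1^\dagger)(B_2+i\zeta_2^\dagger)|w\rangle,\qquad w\in\C^k,
\label{gauss}
\end{equation}
where $|w\rangle$ is annihilated by $B_\alpha^\dagger$ and $\zeta_\alpha$. The next eigenvalue is $2\tau$.

Choose a smooth $\varphi(p)$ with compact support in the slab, equal to 1 near $y$. Both $[G_\tau,\varphi]$ and $(G_\tau-G^0_\tau)\varphi$ are bounded uniformly in $\tau$. Equation (\ref{form}) gives $\tau^2\|\,|p-y|\Psi\|^2\leq\|G_\tau\Psi\|^2+4\tau\|\Psi\|^2$, and hence
\begin{equation}
\|(1-\varphi)\Psi\|\leq C\tau^{-1}\bigl(\|G_\tau\Psi\|+\sqrt\tau\|\Psi\|\bigr).
\end{equation}
If $\varphi\Psi$ is orthogonal to the $k$ states (\ref{gauss}), then also
\begin{equation}
\sqrt{2\tau}\,\|\varphi\Psi\|\leq\|G_\tau^0\varphi\Psi\|\leq\|G_\tau\Psi\|+C\|\Psi\| ,
\end{equation}
where we took $0\leq\varphi\leq1$. Together these imply $\|G_\tau\Psi\|^2\geq\tau\|\Psi\|^2$ at large $\tau$. On the other hand $\|G_\tau\Psi\|\leq C\|\Psi\|$ when $\Psi$ is $\varphi$ times (\ref{gauss}). Thus the spectral subspace of $G_\tau^2$ below $\tau$ has dimension exactly $k$, and lies within $O(\tau^{-1/2})$ of the span of the cut-off Gaussians. It has a single parity, as they do. The odd operator $G_\tau$ preserves it and must therefore vanish on it. So for every $\tau>0$ there are exactly $k$ ground states and a gap.

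To find their connection, let $\Psi^{(0)}(p)\in\C^k$ be the component of $\Psi$ which has both $\zeta$ modes occupied and both $B$ modes empty. For $\Psi$ smooth near $y$ define
\begin{equation}
{\rm ev}_y\Psi=\Psi^{(0)}(y).
\end{equation}
This map has three properties.

First, it annihilates any $\Psi\in\im\delta_\lambda$ which is smooth near $y$. Indeed $\Psi=\delta_\lambda\Xi$ with $\Xi=G_\tau^{-1}\Psi$, which is smooth near $y$ by ellipticity. Only the second term of (\ref{local}) contributes to $(\delta_\lambda\Xi)^{(0)}$, and it vanishes at $p=y$.

Second, it is an isomorphism on the ground states. In the variable $\sqrt\tau(p-y)$, the normalized ground states approach (\ref{gauss}) in $L^2$ as $\tau\to\infty$. They solve elliptic equations whose coefficients converge smoothly, so the approach is locally uniform. Since ${\rm ev}_y$ is an isomorphism on (\ref{gauss}), the claim holds at large $\tau$. By the first property ${\rm ev}_y$ depends only on the cohomology class, and changing $\tau$ multiplies it by a constant. So the claim holds for all $\tau$.

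Third, it carries the Berry connection to $\p_M+iT_M$. Let $\Psi(y)$ be a smooth family of ground states; by ellipticity it is jointly smooth in $y$ and $p$. The component of $\delta_\lambda\Psi=0$ along $B_\alpha\zeta_1^\dagger\zeta_2^\dagger$, at $p=y$, is
\begin{equation}
\Bigl(\frac{\p}{\p p}+iT\Bigr)_\lambda^\alpha\Psi^{(0)}\Big|_{p=y}=0 .
\end{equation}
This holds for all $\lambda$, so all four covariant derivatives vanish at $p=y$. With $\p_M=\p/\p y^M$, the chain rule gives $(\p_M+iT_M)\,{\rm ev}_y\Psi={\rm ev}_y\,\p_M\Psi$. If $v_\lambda=0$, then $(1-P)\p_v\Psi\in\im\delta_\lambda$, and ${\rm ev}_y$ annihilates it. Such $v$ span $\C^4$, so
\begin{equation}
\bigl(\p_M+iT_M(y^4)\bigr)\,{\rm ev}_y\Psi={\rm ev}_y\,P\p_M\Psi .
\end{equation}

As after the Lemma, we replace ${\rm ev}_y^{-1}$ by its unitary part. Then we restore the oscillators with the Lemma. The standard basis of $\C^k$ becomes an orthonormal basis $\Psi_a(y)$ of ground states of $H$, with
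\begin{equation}
\langle\Psi_a|\p_M|\Psi_b\rangle=iT_M(y^4)_{ab}.
\end{equation}
Translations of $y^i$ by $a^i$ are implemented by $e^{ia^i\hat x^i}$, which is compatible with ${\rm ev}$ and commutes with $S$. Hence $\p_i\Psi_b=i\hat x^i\Psi_b$, and (\ref{exact2}) follows. This proves \res{iii}.

\head{Ground states $\rightarrow$ boundary state}

We first recall how the boundary state of \cite{HT1} is read in the open string channel. Propagate it along a cylinder of length $L$ and circumference $\beta$. Take the overlap with an eigenstate of $X^i(\sigma)$, of the momentum $P_4(\sigma)$ conjugate to $\xi$, and of their fermionic partners. Split the fields into a free classical solution with these boundary values and a fluctuation. The fluctuation is that of the string (\ref{Q1}). The classical solution contributes a Gaussian factor independent of the Nahm data, and supplies a background $(x^i,P_4,\psi^i,\Pi_4)$ at the brane end. The bosonic background has the Fourier modes of the chosen eigenvalues divided by $\cosh(2\pi nL/\beta)$, and similarly for the fermions, so no mode is lost.

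Let $\sigma\in[0,1]$, and put $x^4(\sigma)=\int_0^\sigma P_4$ and $\psi^4=\Pi_4$. Apart from the Gaussian factor the overlap is
\begin{equation}
Z=\Tr\bigl[(\pm1)^Fe^{-ix^4(1)\hat\xi}\,U(1)\bigr],\qquad
\p_\sigma U=\bigl[-\beta H(x(\sigma))+iu\sqrt\beta\,\psi^M\Gamma_M\bigr]U,
\label{Z}
\end{equation}
with $U(0)=1$. The two signs correspond to the two closed string sectors. We take (\ref{Z}) as the precise meaning of the average in \res{iv}. It is to be compared with the D3-brane boundary interaction
\begin{equation}
Z_{\rm D3}=\Tr\,{\rm P}\exp\oint d\sigma\Bigl[-\dot x^iA_i+\tfrac12F_{ij}\psi^i\psi^j-i\Phi P_4+iD_i\Phi\,\psi^i\Pi_4\Bigr].
\label{ZD3}
\end{equation}

Let the background be smooth, with $\psi^M$ linear in $\nu$ Grassmann generators. In a fixed unit of length put $\mu=1+u/\gamma$ and $\varepsilon=1/(\beta\gamma^2)$. We show that {\it whenever $\mu\sqrt\varepsilon\leq1$, the trace (\ref{Z}) exists and every Grassmann coefficient obeys}
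\begin{equation}
|Z-Z_{\rm D3}|\leq C\,\frac{\mu^{\nu+1}}{\gamma\sqrt\beta}.
\label{bound}
\end{equation}
Here and below $C$ depends only on the Nahm data and the background. The same bound holds with $H_\Lambda$ in place of $H$, uniformly in $\Lambda$. The proof is an adiabatic estimate for a contracting evolution, in the spirit of \cite{AFGG}, applied to the whole interacting string.

Tensor the Hilbert space with the Grassmann algebra, taking the monomials to be orthogonal and giving those of degree $l$ the norm $\mu^{-l}$. A solution $\Psi=U\Psi(0)$ obeys
\begin{equation}
\dot\Psi=(-\varepsilon^{-1}\widehat H+\varepsilon^{-1/2}Y)\Psi,\qquad
\widehat H=H/\gamma^2\geq1-P,\qquad Y=i(u/\gamma)\psi^M\Gamma_M .
\end{equation}
The forms of $H(x)$ have a common domain and depend smoothly on $x$, so Lions' theorem \cite{LM} gives a unique weak solution, for which the energy identities below hold. Let $R=\widehat H^{-1}(1-P)$. Our choice of norm gives $\|Y\|,\|\dot Y\|\leq C$. Contour integrals of the resolvent of $G_\lambda/\gamma$ give $\|\dot P\|,\|\dot R\|\leq C\mu$.

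The ground states are even and $\Gamma_M$ is odd, so $PYP=0$. It follows that
\begin{equation}
{\rm Re}\,\bigl\langle\Psi,(\varepsilon^{-1}\widehat H-\varepsilon^{-1/2}Y)\Psi\bigr\rangle\geq\frac1{2\varepsilon}\langle\Psi,\widehat H\Psi\rangle-C\|\Psi\|^2 .
\label{coercive}
\end{equation}
Let $\|\Psi(0)\|=1$ and $\Psi_\perp=(1-P)\Psi$. Integrating (\ref{coercive}) gives $\|\Psi\|\leq C$ and $\int_0^1\|\Psi_\perp\|^2\leq C\varepsilon$. Also
\begin{equation}
\p_\sigma\|\Psi_\perp\|^2\leq-\varepsilon^{-1}\|\Psi_\perp\|^2+C(1+\varepsilon\mu^2),
\end{equation}
so $\|\Psi_\perp(1)\|\leq C\sqrt\varepsilon$. In the derivative of $w=P\Psi+\sqrt\varepsilon\,PYR\Psi$ the terms of order $\varepsilon^{-1/2}$ cancel:
\begin{align}
\dot w&=(\dot P+PYRY)\Psi+\sqrt\varepsilon\,\p_\sigma(PYR)\,\Psi\nonumber\\
&=\bigl([\dot P,P]+PYRYP\bigr)w+O\bigl(\mu\|\Psi_\perp\|+\mu\sqrt\varepsilon\bigr).
\end{align}
The operator $[\dot P,P]$ is anti-hermitian, so the evolution generated by the bracket is bounded by $C$. Let $U_{\rm eff}$ be this evolution from $0$ to $1$, multiplied on the right by $P(0)$. Duhamel's formula gives
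\begin{equation}
\|U(1)-U_{\rm eff}\|\leq C\mu\sqrt\varepsilon .
\label{opnorm}
\end{equation}

In the basis $\Psi_\rho(x)$ the term $[\dot P,P]$ produces $-\dot x^MA_M$. From $P\p_MP=-uP\Gamma_MG_\lambda^{-1}(1-P)$ we get
\begin{equation}
PYRYP=\psi^M\psi^N\,P\,\p_MP\,\p_NP\,P=\tfrac12F_{MN}\psi^M\psi^N .
\end{equation}
By \res{ii}, the connection here is exactly $(A_i,i\Phi)$. So replacing $U(1)$ by $U_{\rm eff}$ in (\ref{Z}) gives (\ref{ZD3}).

It remains to pass from the operator norm to the trace. Let $N'=2^\nu N$, which bounds the rank of $U_{\rm eff}$. By the Lemma, the eigenvalues of $\widehat H$ are at least those of $\D^2/m^2+2LH_{\rm osc}/\pi$. By the comparison with the Dirichlet Laplacian, they are therefore at least a fixed nondecreasing sequence $E_j\geq0$, with $E_j\geq1$ for $j>N'$ and $\sum_je^{-cE_j}<\infty$ for all $c>0$.

Consider the volume spanned by $l$ solutions. Its logarithmic derivative is the real part of the trace of the generator over their span \cite{Temam}. By (\ref{coercive}) and the min-max principle, the singular values $s_1\geq s_2\geq\cdots$ of $U(1)$ satisfy
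\begin{equation}
s_1\cdots s_l\leq\exp\Bigl(Cl-\frac1{2\varepsilon}\sum_{j\leq l}E_j\Bigr),
\qquad\text{hence}\qquad
s_l\leq e^C\,e^{-E_{\lceil l/2\rceil}/4\varepsilon}.
\end{equation}
Thus $U(1)$ is trace class, and $\sum_{l>2N'}s_l\leq Ce^{-1/8\varepsilon}$. Subtracting an operator of rank at most $N'$ shifts the singular values by at most $N'$ places. With (\ref{opnorm}) the trace norm obeys
\begin{equation}
\|U(1)-U_{\rm eff}\|_1\leq3N'\,\|U(1)-U_{\rm eff}\|+\sum_{l>2N'}s_l\leq C\mu\sqrt\varepsilon .
\end{equation}
Extracting a Grassmann coefficient costs at most a factor $\mu^\nu$, and we arrive at (\ref{bound}).

At fixed $\alpha'$ and $\beta=1$, the bound is $O(1/u)$ when $u^2L$ is held fixed. For $L=u^{-2}\log u$ it is $1/u$ times a power of $\log u$. This completes the proof of \res{iv}.

\section{Some Aspects of the Exactness}
\label{sec3}

\head{Role of Nahm's equation}

The equations (\ref{nahm}) and (\ref{jump}) entered only through (\ref{real}). That identity made each $d_\lambda$ nilpotent and made the Hamiltonian independent of $\lambda$. One complex supercharge would not have been enough, since the argument of the Lemma would then fix only the antiholomorphic half of the connection.

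The equality of boundary states is asserted in \cite{HT1,HT2} for off-shell data as well. We make no such claim. The quantum Wilson loop has a logarithmic divergence proportional to the Yang-Mills equation \cite{Dorn}, so we would not expect (\ref{exact1}) to hold off-shell.

Note also that the short cylinder in \res{iv} does not suppress the fluctuations. The amplitudes $c_r$ are independent of $L$. The number of modes below the tachyon scale is of order $u^2m^2L$, which may be large or may diverge, and infinitely many modes lie above that scale. Their net effect on $A_i$ and $\Phi$ vanishes because of (\ref{conj0}).

\head{Poles, jumps and instantons}

In \cite{HT1} jumping data are reached by adding a D-string and moving it to infinity, and the same device is used to interpret the single monopole. Here no such limit is needed. A jump is a finite set $W_j$ of D3-branes at $\xi_j$, coupled through the component $J_j$ of the tachyon. For the single monopole $T_i=0$. By (\ref{exact2}) a test D3-brane then finds one ground state centered at the origin, while by (\ref{exact1}) a test D-string finds the full smooth $SU(2)$ solution. The two descriptions are valid together, at any $\alpha'$.

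The argument also applies to the ADHM construction \cite{ADHM}. Take $V=\C^k$ and $W=\C^N$, and let $\Delta$ have the components $e_M(x^M-T^M)$ and a constant map $J$. The ADHM equations are equivalent to the first relation in (\ref{real}). The test brane in (\ref{Q1}) is now a point of $\R^4$, and $m^2$ is the lowest eigenvalue of $h_x$, which is positive for nonsingular data. With the references to $\hat\xi$ deleted and $m$ minimized along the background loop, the proofs of \res{i}, \res{ii} and \res{iv} are unchanged. So the Berry connection of this string is the ADHM instanton, for any ratio of the instanton size to the string length.

\head{The conformal limit}

The coupling $u$ runs along a boundary renormalization group flow, and (\ref{exact1}) and (\ref{exact2}) show that both connections are constant along it. In particular they have limits as $u\to\infty$ at fixed $L$. We have not shown that the whole Hamiltonian has a limit there, since the gap bound (\ref{gap}) degenerates. For the same reason (\ref{bound}) requires $L/\beta\to0$. Our results therefore do not prove the equality of two conformal boundary states on a cylinder of fixed shape, nor exact marginality in the sense of \cite{SFT}. A gap bound uniform in $u$ would be the natural next step toward both.

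\end{document}
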